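\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}
\def\re{\mathrm{Re\,}}
\def\im{\mathrm{Im\,}}
\def\ii{\mathrm{i}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\dist{\mathrm{dist}}

\begin{document}
\title[Painlev\'e V systems of arbitrary rank]{Theta asymptotics of Painlev\'e V systems of arbitrary rank and tori in the monodromy manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Painlev\'e V is the case $m=n=2$ of the Jimbo--Miwa--M\^ori--Sato equations, which govern an $n\times n$ linear system with $m$ simple poles. For all $m$ and $n$ we determine the behaviour at infinity of the general solution along every direction carrying a smooth Boutroux curve. It is given by theta functions of genus $(m-1)(n-1)$, with error $O(x^{-1})$. The solutions behaving in this way form a Zariski open algebraic torus in the monodromy manifold, and the phase shifts are linear in the logarithms of its coordinates. It follows that a smooth Boutroux curve is unique and that the nonlinear monodromy and Stokes maps are birational. We also justify Whitham modulation for these equations. Directions with a smooth Boutroux curve form a nonempty open set for all $m$ and $n$, of full measure if $m=2$ or $n=2$. The proofs use no Stokes graph.
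\end{abstract}

\section{Introduction}\label{sc1}
It has been known since Boutroux \cite{Bou} that a general Painlev\'e transcendent resembles an elliptic function near an irregular singular point. The phase shift of this function was expressed through monodromy data for Painlev\'e I and II (see \cite{Ki}), and for Painlev\'e V by Shimomura \cite{S1}. Building on this and on Andreev and Kitaev \cite{AK}, Shimomura \cite{S2} matched the solutions of a generic Painlev\'e V equation with the regions of its monodromy manifold, and described the nonlinear Stokes phenomenon by the change of the phase shift.

The same picture is expected for all isomonodromy equations, with the theta functions of a slowly moving spectral curve in place of elliptic functions. It was derived formally by Flaschka and Newell \cite{FN}, Takasaki \cite{Ta} and Krichever \cite{Kr}. The proofs known to us concern systems of rank two, or particular solutions as in \cite{DIZ}. The obstacle is that WKB analysis and steepest descent start from a global description of the Stokes graph, whereas in rank three or more Stokes curves cross and generate new ones \cite{BNR,GMN}.

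Let $m,n\ge2$ and consider the $n\times n$ system
\begin{equation}\label{1.1}
\frac{d\Xi}{d\xi}=A(\xi)\Xi,\qquad A(\xi)=U+\sum_{j=1}^m\frac{A_j}{\xi-a_j},\qquad U=\mathrm{diag}(u_1,\dots,u_n),
\end{equation}
where $A_j$ has rank one and trace $\theta_j$, and the diagonal part of $\sum A_j$ is $\kappa=\mathrm{diag}(\kappa_1,\dots,\kappa_n)$. Its isomonodromy deformation is described by the equations of Jimbo, Miwa, M\^ori and Sato \cite{JMMS,Ha}:
\begin{equation}\label{1.2}
dA_j=\Bigl[\,d(a_jU)+\Omega+\sum_{k\ne j}A_k\,d\ln(a_j-a_k),\ A_j\Bigr].
\end{equation}
Here $\Omega_{il}=(\sum_kA_k)_{il}\,d\ln(u_i-u_l)$ for $i\neq l$, and $\Omega_{ii}=0$. For $m=n=2$, $a=(0,1)$ and $u=(x/2,-x/2)$ this is Painlev\'e V. In general we replace $u$ by $xu$ and let $x\to\infty$.

We prove the expected theta asymptotics for all $m$ and $n$, along every direction carrying a smooth Boutroux curve. We also determine which solutions have them: their monodromy data form a Zariski open torus (Theorem \ref{thm2.2}).

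The monodromy is never computed. Three terms of the formal WKB series give $2g$ approximate first integrals of \eqref{1.2}, where $g=(m-1)(n-1)$. Because of the Boutroux condition the spectral curve stays smooth for all large $x$, and these integrals converge. This yields an injective holomorphic map from $(\C^*)^{2g}$ to the monodromy manifold. The construction already works when $x$ is comparable with the logarithms of the torus coordinates, and at that time the monodromy matrices are at most $e^{O(x)}$. So the map has polynomial growth. It is therefore algebraic, and its image is Zariski open.

Several ingredients have earlier sources. Averaging was applied to Painlev\'e equations by Joshi and Kruskal \cite{JK}. WKB periods go back to Voros \cite{Vo}; they serve as constants of Painlev\'e I, under summability assumptions, in \cite{IM,IT}. Tori attached to spectral curves appear in the non-abelianisation of Gaiotto, Moore and Neitzke \cite{GMN}, and for exact curves in the work of Casals and Nho \cite{CN}. Possibly singular Boutroux curves were constructed in \cite{Be,EO}.

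Section \ref{sc2} states the results. Section \ref{sc3} provides the approximate first integrals and two facts on the monodromy data. In Section \ref{sc4} solutions are continued over long distances through the field of poles. Section \ref{sc5} proves the asymptotic theorems, and Section \ref{sc6} constructs smooth Boutroux curves.

Three questions are not settled here. For $m,n\ge3$ we expect almost every direction to carry a smooth Boutroux curve, but we prove its existence only in the open region of Theorem \ref{thm2.1},(2). We show that the monodromy data are Laurent polynomials on the torus, but do not give their coefficients. Finally, we do not classify the solutions outside the torus, which correspond to the truncated solutions of \cite{S2}.

\section{Settings and Results}\label{sc2}
\subsection{Basic facts}\label{ssc2.1}
Let $\mathcal T$ be the set of $T=(a,u)\in\C^m\times\C^n$ with distinct $a_j$ and distinct $u_i$. Write $xT=(a,xu)$ and $g=(m-1)(n-1)$. The only conditions on the parameters are
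$$
\textstyle\sum_j\theta_j=\sum_i\kappa_i,\qquad \theta_j\notin\Z\setminus\{0\}.
$$
Factorise $(A_j)_{il}=F_{ij}G_{jl}$, and set
\begin{equation}\label{2.1}
c_{ij}=F_{ij}G_{ji},\qquad y_{ij}=\frac{G_{ji}G_{11}}{G_{j1}G_{1i}}.
\end{equation}
Up to diagonal conjugation, the systems with all $c_{ij}\neq0$ are parametrised by a connected manifold $\mathcal P$ of dimension $2g$. It consists of the pairs $(c,y)$, where $c$ has nonzero entries, row sums $\kappa_i$ and column sums $\theta_j$, and $y=(y_{ij})_{i,j\ge2}\in(\C^*)^g$. Let $\mathcal P_0$ be this manifold for $\theta=\kappa=0$. We fix one matrix $c^*$ with row sums $\kappa_i$ and column sums $\theta_j$.

Choose $\nu$ with $|\nu|=1$ such that the numbers $\re(\nu u_i)$ are distinct. The canonical solution of \eqref{1.1} is the one with $\Xi e^{-\xi U}\xi^{-\kappa}\to I$ as $\xi\to\infty$ in $\im(\xi/\nu)\ge0$. Its monodromy matrices $M_j$ around the points $a_j$ satisfy
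$$
\mathrm{rank}(M_j-I)=1,\qquad \det M_j=e^{2\pi\ii\theta_j},\qquad M_m\cdots M_1=S_1^{-1}e^{2\pi\ii\kappa}S_2^{-1}.
$$
The Stokes matrices $S_1,S_2$ are unipotent and oppositely triangular for the order of the $\re(\nu u_i)$, so the $M_j$ determine them. Call such data {\it stable} if no nonzero proper coordinate subspace is invariant under all $M_j$, $S_1$ and $S_2$. We use the following facts \cite{JMMS,JMU,Boa}.

(a) The stable data, up to diagonal conjugation, form a smooth variety of dimension $2g$. It is Zariski open in the affine quotient of the space of all data.

(b) The data are holomorphic on $\mathcal T\times\mathcal P$ (locally in $T$) and constant along solutions of \eqref{1.2}. Continuation along a path in $\mathcal T$ identifies the varieties in (a) algebraically.

(c) At a given $T$ the data determine the system.

For (c), note that near $a_j$ the matrix $\Xi\,(\xi-a_j)^{-E_j}$ is holomorphic and invertible. Here $E_j$ is the matrix with $e^{2\pi\ii E_j}=M_j$ and eigenvalues $0,\theta_j$, which is a polynomial in $M_j$. The quotient of two canonical solutions with the same data is thus entire, and it tends to $I$.

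The systems with stable data are the complement of an analytic subset of $\mathcal T\times\mathcal P$, which is proper by Lemma \ref{lem3.3}. Their data therefore lie in one component $\mathcal M$ of the variety in (a). We call $\mathcal M$ the {\it monodromy manifold}. The solution {\it labelled with} $M\in\mathcal M$ assigns to $T$ the point $(c(T),y(T))\in\mathcal P$ with data $M$, wherever this point exists.

\subsection{Boutroux curves}\label{ssc2.2}
A {\it curve over} $T$ is the closure $\Sigma\subset\mathbb P^1\times\mathbb P^1$ of
\begin{equation}\label{2.2}
f(\xi,\mu):=\prod_j(\xi-a_j)\prod_i(\mu-u_i)+H(\xi,\mu)=0,
\end{equation}
where $\deg_\xi H\le m-2$ and $\deg_\mu H\le n-2$. Its points at infinity are $p_i=(\infty,u_i)$ and $q_j=(a_j,\infty)$. We use the local coordinates $1/\xi$ at $p_i$ and $1/\mu$ at $q_j$. There $\mu=u_i+O(\xi^{-2})$ and $\xi=a_j+O(\mu^{-2})$ respectively, so $\eta=\mu\,d\xi$ has no residues. The substitution $\mu\mapsto x\mu$ takes $\Sigma$ to a curve $x\Sigma$ over $xT$.

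Let $\Sigma$ be smooth. It is connected and of genus $g$. Take a canonical basis of cycles $\ba=(\ba_k)$, $\bb=(\bb_k)$ avoiding the $p_i$ and $q_j$. Let $\varpi=(\varpi_k)$ be the normalised holomorphic differentials, $\tau$ the period matrix, and
$$
\Pi=(\Pi_\ba,\Pi_\bb)=\Bigl(\oint_\ba\eta,\ \oint_\bb\eta\Bigr)\in\C^{2g}.
$$
A variation $\delta H$ changes $\eta$ by $-\delta H\,d\xi/f_\mu$, and these are exactly the holomorphic differentials. So, for fixed $T$, the periods $\Pi_\ba$ are local coordinates on the space of curves, and $\partial\Pi_\bb/\partial\Pi_\ba=\tau$. The components of $\re\Pi$ are real local coordinates.

We call $\Sigma$ a {\it Boutroux curve} if $\re\Pi=0$. We call $T$ a {\it regular direction} if there is a smooth Boutroux curve over it. The regular directions form an open set, and the curve extends to a real analytic family $\Sigma_T$ over nearby $T$.

\begin{thm}\label{thm2.1}
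$(1)$ If $m=2$ or $n=2$, almost every $T\in\mathcal T$ is regular.

$(2)$ Let $m,n$ be arbitrary, let $\lambda>0$, and let $T^0\in\mathcal T$ have real $a_j$ and purely imaginary $u_i$. Put
$$
k_{ij}(T)=\re\Bigl[\bigl(a_j-\tfrac1m\textstyle\sum_la_l\bigr)\bigl(u_i-\tfrac1n\sum_lu_l\bigr)\Bigr].
$$
Every $T$ sufficiently close to $T^0$ with $\min|k_{ij}|>\lambda\max|k_{ij}|$ is regular.
\end{thm}

For instance, let $a$ and $v$ be real vectors, neither having an entry equal to its mean. Then $(a,e^{\ii\phi}v)$ is regular for $\phi$ in open intervals on both sides of $\pm\pi/2$.

\subsection{Theta asymptotics and the Riemann--Hilbert correspondence}\label{ssc2.3}
Let $\vartheta$ be the theta function and $E$ the prime form of a smooth curve $\Sigma$. For $\zeta\in\C^g$ the Szeg\H o kernel \cite{Fay} is
$$
\sigma(P,Q)=\frac{\vartheta(\zeta+\int_Q^P\varpi)}{\vartheta(\zeta)\,E(P,Q)}.
$$
It is a half-differential in each variable, with principal part $(P-Q)^{-1}$ on the diagonal. Define the abelian functions
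\begin{equation}\label{2.3}
C_{ij}(\zeta)=\sigma(p_i,q_j)\sigma(q_j,p_i),\qquad
Y_{ij}(\zeta)=\frac{\sigma(q_j,p_i)\,\sigma(q_1,p_1)}{\sigma(q_j,p_1)\,\sigma(q_1,p_i)}.
\end{equation}
Their zeros and poles lie in the zero set $\Delta\subset\C^g$ of
\begin{equation}\label{2.4}
\vartheta(\zeta)\prod_{i,j}\vartheta\Bigl(\zeta+\int_{p_i}^{q_j}\varpi\Bigr)\vartheta\Bigl(\zeta-\int_{p_i}^{q_j}\varpi\Bigr).
\end{equation}
Let $\omega^*$ be the differential of the third kind with zero $\ba$-periods, residue $\theta_j$ at $q_j$ and residue $-\kappa_i$ at $p_i$. For $V=(V_\ba,V_\bb)\in\C^{2g}$ define the phase
\begin{equation}\label{2.5}
\zeta[\Sigma,V]=\frac1{2\pi\ii}\Bigl(V_\bb-\Pi_\bb-\tau(V_\ba-\Pi_\ba)-\oint_\bb\omega^*\Bigr).
\end{equation}
Modulo the period lattice it depends on $V$ only through $e^V\in(\C^*)^{2g}$. Passing from $\Sigma$ to $x\Sigma$ replaces $\Pi$ by $x\Pi$, so $\zeta[x\Sigma,V]$ is an affine function of $x$.

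\begin{thm}\label{thm2.2}
Let $T^0$ be a regular direction, and let $\Sigma_T$ be a family of smooth Boutroux curves over $T$ near $T^0$. There is a map $\Phi:(\C^*)^{2g}\to\mathcal M$ with the following properties, in which $C$, $Y$ and $\Delta$ refer to $\Sigma_T$.

$(1)$ Let $K,\delta>0$. The solution labelled with $\Phi(e^V)$ satisfies
$$
y_{ij}(xT)=Y_{ij}\bigl(\zeta[x\Sigma_T,V]\bigr)+O(x^{-1}),\qquad
c_{ij}(xT)=x\,C_{ij}\bigl(\zeta[x\Sigma_T,V]\bigr)+O(1)
$$
as $\re x\to+\infty$ with $|\im x|\le K$ and $\dist(\zeta[x\Sigma_T,V],\Delta)\ge\delta$. This is uniform for $T$ near $T^0$ and bounded $V$.

$(2)$ $\Phi$ is an algebraic isomorphism onto a dense Zariski open subset of $\mathcal M$. In particular, every gauge invariant polynomial in the entries of $M_1,\dots,M_m$ is a Laurent polynomial in $e^V$.

$(3)$ Conversely, suppose that for the solution labelled with $M$ the points $(c(xT^0)/x,\,y(xT^0))$ tend to $(C(\zeta),Y(\zeta))$ along some sequence $x\to+\infty$, where $\zeta\notin\Delta$. Then $M$ lies in the image of $\Phi$.
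\end{thm}

\begin{rem}
The complement of an affine open set has pure codimension one. So the solutions without these asymptotics form an algebraic hypersurface in $\mathcal M$.
\end{rem}

The uniqueness of the Boutroux modulus, known for Painlev\'e V \cite{S1}, follows in every rank.

\begin{cor}\label{cor2.3}
Over each $T\in\mathcal T$ there is at most one smooth Boutroux curve.
\end{cor}

\subsection{Nonlinear monodromy-Stokes structure}\label{ssc2.4}
Let a path in $\mathcal T$ join two regular directions, with maps $\Phi_1$ and $\Phi_2$. When a solution is continued along this path, its parameter $e^V$ is transformed by $\Phi_2^{-1}\circ\Phi_1$. A rotation of $x$ between regular sectors gives a nonlinear Stokes map, and a full turn gives the nonlinear monodromy.

\begin{cor}\label{cor2.4}
The map $\Phi_2^{-1}\circ\Phi_1$ is a birational transformation of $(\C^*)^{2g}$. It is the identity if the path consists of regular directions and the cycles are carried along it. For $M$ outside countably many algebraic hypersurfaces, the asymptotics of Theorem $\ref{thm2.2}$ hold along every regular direction on every sheet of the universal covering of $\mathcal T$.
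\end{cor}

\subsection{Modulation and an example}\label{ssc2.5}
Any smooth curve can be moved for some time along any path in $\mathcal T$ so that $\re\Pi$ stays constant, and this motion is unique. It is the Whitham motion in its real normalisation. The next theorem shows that it governs the large parameter limit studied formally in \cite{Ta,Kr}. No Boutroux condition is needed.

\begin{thm}\label{thm2.5}
Let $\Sigma_s$ over $T_s$, $0\le s\le1$, be a smooth path of smooth curves with constant $\re\Pi$, and let $\delta>0$. For large $R>0$ consider the solution of \eqref{1.2} whose value at $RT_0$ is $(RC(\zeta)+c^*,Y(\zeta))$, formed with $\Sigma_0$, where $\dist(\zeta,\Delta)\ge\delta$. There is a vector $V$, independent of $s$, such that the continuation of this solution satisfies
$$
y(RT_s)=Y(\zeta_s)+O(R^{-1}),\qquad c(RT_s)=RC(\zeta_s)+O(1),\qquad \zeta_s=\zeta[R\Sigma_s,V],
$$
uniformly for all $s$ with $\dist(\zeta_s,\Delta)\ge\delta$. Here $C$, $Y$ and $\Delta$ refer to $\Sigma_s$.
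\end{thm}

\begin{exa}
Let $m=n=2$, $a=(0,1)$ and $u=\frac12e^{\ii\phi}(1,-1)$. After adding scalars to the residues, the linear system of \cite{S2} becomes \eqref{1.1}, and $y_{22}$ is the Painlev\'e V function. With $z=2\xi-1$ we have $\eta=\frac14e^{\ii\phi}\sqrt{(z^2-A)/(z^2-1)}\,dz$ for a constant $A$. The directions $0<|\phi|<\pi/2$ are regular, and Theorem \ref{thm2.2},(1) is the elliptic representation of \cite{S1,S2}. In the notation of those papers, the torus coordinates may be taken to be $m^0_{21}m^1_{12}$ together with $m^0_{11}$ for $\phi<0$, or with $m^1_{11}$ for $\phi>0$.
\end{exa}

\section{Approximate first integrals and monodromy data}\label{sc3}
\subsection{Spectral coordinates}\label{ssc3.1}
The following construction is classical (cf.~\cite{AHH,BV}). We include the proof because its formulas are needed below. For a smooth curve $\Sigma$ and $\zeta\notin\Delta$ put
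$$
F_{ij}=\sigma(p_i,q_j),\qquad G_{ji}=\sigma(q_j,p_i),\qquad L(\xi)=U+F\,\mathrm{diag}(\xi-a_j)^{-1}\,G.
$$

\begin{lem}\label{lem3.1}
For each $T$, the map $(\Sigma,\zeta)\mapsto(C(\zeta),Y(\zeta))$ is an open embedding into $\mathcal P_0$, if $\zeta\notin\Delta$ is taken modulo periods. The spectral curve of $L$ is $\Sigma$.
\end{lem}

\begin{proof}
Apply the residue theorem to $\sigma(P,\cdot)\,\xi\,\sigma(\cdot,Q)$ and $\sigma(P,\cdot)\,\mu\,\sigma(\cdot,Q)$. This gives
\begin{equation}\label{3.1}
\begin{split}
(\xi(P)-\xi(Q))\,\sigma(P,Q)&=\textstyle\sum_i\sigma(P,p_i)\sigma(p_i,Q),\\
(\mu(P)-\mu(Q))\,\sigma(P,Q)&=\textstyle\sum_j\sigma(P,q_j)\sigma(q_j,Q).
\end{split}
\end{equation}
Letting $Q\to P$ and using $d\xi(q_j)=d\mu(p_i)=0$, we see that $C$ has zero row and column sums. Define the row $w_0(P)=(\sigma(P,p_i))_i/\sqrt{d\xi}$ and the column $r_0(P)=(\sigma(p_i,P))_i/\sqrt{d\xi}$. Put $P$ or $Q$ equal to $q_j$ in the first identity, and equal to $p_i$ in the second. Together with the limit $Q\to P$, this yields
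\begin{equation}\label{3.2}
w_0L=\mu w_0,\quad Lr_0=\mu r_0,\quad w_0r_0=1,\quad \frac{(Gr_0)_j}{\xi-a_j}=-\frac{\sigma(q_j,P)}{\sqrt{d\xi}}.
\end{equation}
Hence $L$ determines $\Sigma$. By \eqref{3.1} the sections $\sigma(\cdot,p_i)$ have no common zero. So the eigenvector map $\Sigma\to\mathbb P^{n-1}$ determines their line bundle, and with it $\zeta$ modulo periods. An injective holomorphic map between manifolds of equal dimension is an open embedding.
\end{proof}

We write $Z(T,\Sigma,\zeta)$ for the system \eqref{1.1} with $(c,y)=(C(\zeta)+c^*,Y(\zeta))$. The coefficient of $Z(RT,R\Sigma,\zeta)$ is then
\begin{equation}\label{3.3}
A=RL+A^*,\qquad A^*_{il}=\sum_j\frac{c^*_{ij}}{G_{ji}}\,\frac{G_{jl}}{\xi-a_j}.
\end{equation}

\subsection{WKB periods}\label{ssc3.2}
Let $(T,\Sigma)$ vary in a small neighbourhood of a given smooth pair. Represent the cycles by fixed paths in the $\xi$-plane that avoid the $a_j$ and the branch points. Along them $\mu$ is a simple eigenvalue of $L$. Hence there are unique formal series
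$$
w=w_0+R^{-1}w_1+\cdots,\qquad \alpha=R\mu+\alpha_1+R^{-1}\alpha_2+\cdots
$$
with $w'+wA=\alpha w$ and $w_kr_0=0$ for $k\ge1$, where $'=d/d\xi$. Each $w_k$ has the multipliers of $w_0$. These are $\pm1$ along $\ba_l$ and $\pm e^{-2\pi\ii\zeta_l}$ along $\bb_l$. The $\alpha_k$ are single-valued on $\Sigma$.

From $\alpha_1=(w_0'+w_0A^*)r_0$, \eqref{3.1} and \eqref{3.2} we find
$$
\alpha_1d\xi=\sum_k\frac{\partial\ln\vartheta(\zeta)}{\partial\zeta_k}\varpi_k-\sum_{i,j}c^*_{ij}\frac{\sigma(q_j,P)\,\sigma(P,p_i)}{\sigma(q_j,p_i)}.
$$
This differential has the same poles and residues as $\omega^*$. It therefore equals $\omega^*+\beta\cdot\varpi$, with $\beta$ holomorphic in $(T,\Sigma,\zeta)$ for $\zeta\notin\Delta$. Let $\rho\in\C^{2g}$ be the vector of periods of $\alpha_2d\xi$, and define
\begin{equation}\label{3.4}
\mathcal V(T,\Sigma,\zeta)=\Pi+\Bigl(\beta,\ \tau\beta+2\pi\ii\zeta+\oint_\bb\omega^*\Bigr)+\rho .
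\end{equation}
Under $(T,\Sigma)\mapsto(RT,R\Sigma)$ the three terms are multiplied by $R$, $1$ and $R^{-1}$. Adding a period $k+\tau l$ to $\zeta$ changes $\beta$ by $-2\pi\ii l$ and leaves $\rho$ unchanged. So it changes $\mathcal V$ by $2\pi\ii(-l,k)$. By Lemma \ref{lem3.1}, $e^{\mathcal V}$ is a function of the system $Z(T,\Sigma,\zeta)$.

\begin{prop}\label{prop3.2}
Write solutions of \eqref{1.2} as $Z(RT,R\Sigma,\zeta)$ with $R$ fixed. Let $D$ be the derivative along solutions with respect to one coordinate of $T$. Then
$$
D\,\mathcal V(RT,R\Sigma,\zeta)=O(R^{-1}),
$$
locally uniformly in $(T,\Sigma,\zeta)$ with $\zeta\notin\Delta$.
\end{prop}

\begin{proof}
By \eqref{1.2}, \eqref{3.3} and Lemma \ref{lem3.1}, $R^{-1}D$ is a holomorphic vector field in $(T,\Sigma,\zeta)$ that is polynomial in $R^{-1}$. Equation \eqref{1.2} has the Lax form $DA=B'+[B,A]$. Here $B$ is a component of $R\xi\,dU+\Omega-\sum A_j\,da_j/(\xi-a_j)$ plus a diagonal gauge term. It is rational in $\xi$, and $R^{-1}B$ is polynomial in $R^{-1}$.

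Applying $D$ to $w'+wA=\alpha w$ shows that $\tilde w=Dw+wB$ satisfies
$$
\tilde w'+\tilde wA=\alpha\tilde w+(D\alpha)w .
$$
There is a formal column $r=r_0+\cdots$ with $r'=Ar-\alpha r$ and $wr=1$. To obtain it, run the same recursion for columns and divide the result by its product with $w$. The multipliers of $r$ are inverse to those of $w$. It follows that
$$
D\alpha=(\tilde wr)'.
$$
The series $\tilde wr$ returns to itself along $\ba_l$, and gains $-2\pi\ii\,D\zeta_l$ along $\bb_l$. So $D$ annihilates the formal series
$$
\Bigl(\oint_\ba\alpha\,d\xi,\ \oint_\bb\alpha\,d\xi+2\pi\ii\zeta\Bigr).
$$
This series differs from $\mathcal V(RT,R\Sigma,\zeta)$ by terms $R^{-k}$ with $k\ge2$. Hence $D\mathcal V$, which is a Laurent polynomial in $R$ with holomorphic coefficients, contains only negative powers of $R$.
\end{proof}

\subsection{Two properties of the monodromy data}\label{ssc3.3}
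In this subsection $(T,\Sigma)$ ranges over a small compact set of smooth pairs, and $\dist(\zeta,\Delta)\ge\delta$. We take $\zeta$ bounded, so that $L$ ranges over a compact set.

\begin{lem}\label{lem3.3}
For large $R$ the data of $Z(RT,R\Sigma,\zeta)$ are stable.
\end{lem}

\begin{proof}
Suppose that the coordinate subspace indexed by $J$ is invariant, where $0<|J|<n$. Then $E_j$ preserves it, with trace $\theta_j'\in\{0,\theta_j\}$ on it. Multiply the exterior product of the columns of $\Xi$ indexed by $J$ by
$$
\prod_j(\xi-a_j)^{-\theta'_j}\exp\Bigl(-R\xi\sum_{i\in J}u_i\Bigr).
$$
The result $h(\xi)$ is entire. The Stokes matrices fix the exterior product, so its asymptotic form is valid in all directions. Thus $h$ is a polynomial of degree $\sum_J\kappa_i-\sum\theta'_j$, which is bounded independently of $R$.

The multivector $h$ is decomposable, and $Ah-h'$ is proportional to $h$, where $A$ acts as a derivation. If this happens for arbitrarily large $R$, normalise $h$, divide by $R$ and pass to a limit. The limit $L$ then has a nonzero proper invariant subspace over $\C(\xi)$. This contradicts the irreducibility of its spectral curve.
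\end{proof}

\begin{lem}\label{lem3.4}
The monodromy matrices of $Z(RT,R\Sigma,\zeta)$ have norm at most $e^{O(R)}$.
\end{lem}

\begin{proof}
For $|\xi|\ge\xi_0$, with $\xi_0$ independent of $R$, diagonalise $A/R=W\Lambda W^{-1}$ holomorphically. Uniformly in $R$,
$$
W=I+O(\xi^{-1}),\qquad \Lambda=U+\frac{\kappa}{R\xi}+O(\xi^{-2}).
$$
Write the canonical solution as $\Xi=WNe^{\Psi}$, where $\Psi'=R\Lambda$ and $\Psi-R\xi U-\kappa\ln\xi\to0$ at infinity. Then $N'=R[\Lambda,N]-W^{-1}W'N$.

On the line $\xi=\nu(t+\ii\xi_0)$, $t\in\mathbb R$, we have $N\to I$ at both ends. For large $\xi_0$ and $i\ne l$, the function $\re(\nu(\Lambda_i-\Lambda_l))$ is bounded away from zero there. Hence
$$
N_{il}(\xi)=\delta_{il}-\int^\xi\exp\Bigl(R\int_{\xi'}^\xi(\Lambda_i-\Lambda_l)\Bigr)(W^{-1}W'N)_{il}(\xi')\,d\xi',
$$
where the integral starts from an end for which the exponential has modulus at most $1$. Since $\int\|W^{-1}W'\|\,|d\xi|=O(\xi_0^{-1})$, we get $\|N-I\|\le\frac12$ for large $\xi_0$. So $\|\Xi^{\pm1}\|\le e^{O(R)}$ at $\xi=\ii\nu\xi_0$. Gronwall's inequality along fixed loops from this point completes the proof.
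\end{proof}

\section{Continuation through the field of poles}\label{sc4}
Fix a smooth curve $\Sigma^0$ over $T^0$, not necessarily a Boutroux curve. Choose a small compact neighbourhood $\mathcal K$ of this pair that is mapped diffeomorphically by $(T,\Sigma)\mapsto(T,\re\Pi)$ onto a product of balls centred at $T^0$ and $\re\Pi(\Sigma^0)$. Put $R\mathcal K=\{(RT,R\Sigma):(T,\Sigma)\in\mathcal K\}$.

From now on, unless stated otherwise, $(T,\Sigma)$ denotes a point of $R\mathcal K$ with $R$ large, so that $R\asymp|u|$. Lengths in $\mathcal T$ are measured by
$$
ds=|u|\,|da|+|du|.
$$
A bounded change of $T$ and $\Pi_\ba$ moves the corresponding point of $\mathcal K$ by $O(R^{-1})$. All constants below are independent of $R$ and $V$.

\begin{lem}\label{lem4.1}
Suppose that $V-\Pi(\Sigma)$ is bounded. Let $\Sigma'$ be a nearby curve over $T'$, and let $T'$, $V'$ and $\Pi_\ba(\Sigma')$ be at bounded distance from $T$, $V$ and $\Pi_\ba(\Sigma)$. Then
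$$
\zeta[\Sigma',V']=\zeta[\Sigma,V]+\ell(T'-T,V'-V)+O(R^{-1}).
$$
Here $\ell$ is a uniformly bounded complex linear map depending only on $(T,\Sigma)$. It takes the direction of $u_1$ to a nonzero constant multiple of $\varpi(p_1)$.
\end{lem}

\begin{proof}
The periods $\Pi_\bb$ are holomorphic in $(T,\Pi_\ba)$ and homogeneous of degree one in $(u,\Pi_\ba)$. Put $b=\Pi_\ba(\Sigma')-\Pi_\ba(\Sigma)$. Taylor's formula gives
\begin{equation}\label{4.1}
\Pi_\bb(\Sigma')-\Pi_\bb(\Sigma)=\tau b+\frac{\partial\Pi_\bb}{\partial T}(T'-T)+O(R^{-1}),
\end{equation}
while $\tau$ and $\oint_\bb\omega^*$ change by $O(R^{-1})$. On substitution in \eqref{2.5}, $b$ cancels. At fixed $\Pi_\ba$, the differential $\partial\eta/\partial u_1$ is normalised, and its only principal part is that of $d\xi$ at $p_1$. The bilinear relations then give the last assertion.
\end{proof}

If only $\re(V-\Pi)$ is bounded, we can make $V-\Pi$ bounded by changing $V$ modulo $2\pi\ii\Z^{2g}$. This changes $\zeta[\Sigma,V]$ by a period. We do so tacitly whenever phases are compared.

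Call $(T,V)$ {\it admissible} if there is a curve $\Sigma_{T,V}$ over $T$ with $\re\Pi=\re V$, such that $(T,\Sigma_{T,V})\in R\mathcal K'$. Here $\mathcal K'\subset\mathcal K$ corresponds to the balls of half the radius. Bounded displacements lead at most to slightly larger balls, where all statements remain true. An admissible pair is {\it $\delta$-good} if $\dist(\zeta[\Sigma_{T,V},V],\Delta)\ge\delta$.

\begin{lem}\label{lem4.2}
Let $(T,V)$ be $\delta$-good and $R\ge R_0(\delta)$. The equation
$$
\mathcal V(T,\Sigma,\zeta)\equiv V\pmod{2\pi\ii\Z^{2g}}
$$
has, modulo periods, exactly one solution with $(T,\Sigma)\in R\mathcal K$ and $\dist(\zeta,\Delta)\ge\delta/2$. It depends holomorphically on $(T,V)$, and
$$
\Pi(\Sigma)=\Pi(\Sigma_{T,V})+O(1),\qquad \zeta=\zeta[\Sigma_{T,V},V]+O(R^{-1}).
$$
\end{lem}

\begin{proof}
Take $\zeta$ bounded. Then $\mathcal V-\Pi(\Sigma)$ is bounded. So the real part of the equation forces $b=\Pi_\ba(\Sigma)-\Pi_\ba(\Sigma_{T,V})$ to be bounded. By \eqref{3.4} and \eqref{4.1} the equation reads
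$$
V-\Pi\equiv\Bigl(b+\beta(\zeta),\ \tau(b+\beta(\zeta))+2\pi\ii\zeta+\oint_\bb\omega^*\Bigr)+O(R^{-1}),
$$
with all quantities now taken on $\Sigma_{T,V}$. The error is holomorphic in $(b,\zeta)$.

Without the error, the right-hand side is an injective holomorphic map on $\C^g\times(\C^g\setminus\Delta)$. Its solution is $\zeta=\zeta[\Sigma_{T,V},V]$, $b=V_\ba-\Pi_\ba-\beta(\zeta)$. Other representatives of $V$ correspond to adding periods to $\zeta$. All data range over compact sets, so the inverse function theorem gives the assertions for large $R$.
\end{proof}

Denote the resulting system $Z(T,\Sigma,\zeta)$ by $z(T,V)$. On the $\delta$-good set, $V$ is a local coordinate on $\mathcal P$. By Proposition \ref{prop3.2}, equation \eqref{1.2} takes the form
\begin{equation}\label{4.2}
dV=\mathcal E(T,V),\qquad |\mathcal E|\le C_\delta R^{-2}\,ds,
\end{equation}
where $\mathcal E$ is a one-form in $T$ that is holomorphic in $(T,V)$. This says nothing near $\Delta$, so we go around $\Delta$.

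\begin{lem}\label{lem4.3}
There is $\delta_0>0$, and for each $\delta>0$ there are $\delta',l_0>0$, such that the following hold for admissible pairs with $R$ large.

$(1)$ Within distance $1$ of $T$ there is a point $T'$ with $(T',V)$ $\delta_0$-good. It can be chosen to serve two given values of $V$ at once, even if they belong to two different sets $\mathcal K$.

$(2)$ Two $\delta$-good points with the same $V$, at distance at most $4$, are joined by a $\delta'$-good path of length at most $l_0$.
\end{lem}

\begin{proof}
For every smooth curve and every $\zeta$, the function $t\mapsto\vartheta(\zeta+t\varpi(p_1))$ is not identically zero \cite[Proposition 8.6 and \S9]{SW}. The same then holds for \eqref{2.4}, and for a product of two such functions. The curves and the phases modulo periods range over compact sets. So some $|t|\le\frac12$ moves both phases to a distance from $\Delta$ that is bounded below uniformly. By Lemma \ref{lem4.1}, a displacement of $u_1$ gives (1).

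The composition of \eqref{2.4} with $T'\mapsto\zeta+\ell(T'-T,0)$ is a nonzero entire function, so the complement of its zero set is connected. Hence the two points can be joined in this complement. The same path, slightly moved at its ends, serves for all nearby data. Compactness and Lemma \ref{lem4.1} give (2).
\end{proof}

\begin{prop}\label{prop4.4}
For each $\delta>0$ there are $r,\delta''>0$ with the following property. Let $\Gamma$ be a path, possibly infinite, along which $(T,V^0)$ is admissible with $R\ge R_1$, and whose finite ends are $\delta$-good. Suppose that
$$
I=R_1^{-2}+\int_\Gamma R^{-2}ds
$$
is small enough. Then there is a path $\Gamma'$ with the same ends, at bounded distance from $\Gamma$, which is $\delta''$-good for all $|V-V^0|\le3r$ and has $\int_{\Gamma'}R^{-2}ds=O(I)$. Every solution of \eqref{4.2} starting in $|V-V^0|\le r$ exists along $\Gamma'$, and its total variation is $O(I)$.
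\end{prop}

\begin{proof}
Cut $\Gamma$ into arcs of length $1$, the last one possibly shorter. Move the division points to $\delta_0$-good points by Lemma \ref{lem4.3},(1), and join consecutive points by Lemma \ref{lem4.3},(2). By Lemma \ref{lem4.1} the new path stays good when $V$ changes by a small fixed amount. The last assertion follows from \eqref{4.2}.
\end{proof}

\section{Proofs of Theorems \ref{thm2.2} and \ref{thm2.5}}\label{sc5}
\subsection{Construction of $\Phi$ and the asymptotics}\label{ssc5.1}
Let $\Sigma^0=\Sigma_{T^0}$. Since $\re\Pi(\Sigma^0)=0$, the pair $(RT,V)$ is admissible for all $T$ near $T^0$ and all $R\ge C_0(1+|\re V|)$. This is the essential use of the Boutroux condition.

Given $V^0$, put
\begin{equation}\label{5.1}
R_1=C_1(1+|\re V^0|),
\end{equation}
with $C_1$ large and independent of $V^0$. Apply Proposition \ref{prop4.4} to the ray $\{RT^0:R\ge R_1\}$, entered from a $\delta_0$-good point $T^1$ within distance $1$ of $R_1T^0$. Here $I=O(R_1^{-1})$. On the resulting path $\Gamma'$ consider
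\begin{equation}\label{5.2}
\hat V(T)=V-\int_T^\infty\mathcal E(T',\hat V(T')),\qquad |V-V^0|<r .
\end{equation}
By \eqref{4.2} and Cauchy's estimate, the right-hand side is a contraction on the functions with $|\hat V-V^0|\le2r$. Its fixed point is holomorphic in $V$, and $\hat V=V+O(R^{-1})$. It is the only solution of \eqref{4.2} on a tail of $\Gamma'$ that tends to $V$. Let $M(V)$ be the data of $z(T,\hat V(T))$. They do not depend on $T$, and they lie in $\mathcal M$ by Lemma \ref{lem3.3}.

Let $(T,V)$ be any $\delta$-good pair with $R$ large. Join $T$ to a point of $\Gamma'$ of comparable size by a segment of length $O(R)$. Proposition \ref{prop4.4} applies with $I=O(R^{-1})$, and gives:
\begin{equation}\label{5.3}
\text{the system at $T$ with data $M(V)$ is }\ z\bigl(T,V+O(R^{-1})\bigr).
\end{equation}
Conversely, any data with property \eqref{5.3} give, by (b) and (c), a solution of \eqref{4.2} on a tail of $\Gamma'$ tending to $V$. So they equal $M(V)$. Thus $M(V)$ is independent of $V^0$ and $\Gamma'$. It is holomorphic on $\C^{2g}$ and periodic under $2\pi\ii\Z^{2g}$. Define $\Phi(e^V)=M(V)$.

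In the situation of Theorem \ref{thm2.2},(1), the vector $\re(V-\Pi(x\Sigma_T))$ is bounded. By Lemma \ref{lem4.1} the phases of $V$ on $x\Sigma_T$ and on $\Sigma_{xT,V}$ differ by $O(x^{-1})$. So $(xT,V)$ is $\delta/2$-good. By \eqref{5.3} and Lemmas \ref{lem4.1} and \ref{lem4.2}, the solution at $xT$ is $Z(xT,x\Sigma,\zeta)$, where $\Sigma$ is within $O(x^{-1})$ of $\Sigma_T$ and $\zeta=\zeta[x\Sigma_T,V]+O(x^{-1})$. This proves (1).

\subsection{The image of $\Phi$}\label{ssc5.2}
Suppose that $M(V)=M(V')$. By Lemma \ref{lem4.3},(1) there are points $T$ with arbitrarily large $R$ that are good for both $V$ and $V'$. At these points (c) and \eqref{5.3} give
$$
z(T,V+o(1))=z(T,V'+o(1)).
$$
Applying $e^{\mathcal V}$, we get $e^V=e^{V'}$. Thus $\Phi$ is injective.

Let $h$ be a gauge invariant polynomial in the monodromy matrices. The data $M(V^0)$ are those of $z(T^1,\hat V(T^1))$. This system has size $R_1+O(1)$, and it is $\delta''$-good with $\delta''$ independent of $V^0$. By Lemma \ref{lem3.4} and \eqref{5.1},
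$$
\bigl|h(\Phi(e^{V^0}))\bigr|\le\exp\bigl(C_h(1+|\re V^0|)\bigr)\qquad\text{for all }V^0\in\C^{2g}.
$$
By Cauchy's estimates, the Laurent series of $h\circ\Phi$ on $(\C^*)^{2g}$ has only finitely many terms. So $\Phi$ is a morphism to the affine quotient, with values in $\mathcal M$. An injective morphism between smooth irreducible complex varieties of the same dimension is an open immersion, by Zariski's main theorem. This proves (2).

Under the hypothesis of (3), Lemma \ref{lem3.1} shows that the solution at $xT^0$ is $Z(xT^0,x\Sigma_x,\zeta_x)$, with $\Sigma_x\to\Sigma^0$ and $\zeta_x\to\zeta$ along the sequence. Let $V_x$ be the value of $\mathcal V$ there. Then $\re V_x=o(x)$, so $(RT^0,V_x)$ is admissible for all $R\ge x$ once $x$ is large. By \eqref{3.4}, $\zeta[x\Sigma_x,V_x]=\zeta_x+O(x^{-1})$. By Lemmas \ref{lem4.1} and \ref{lem4.2}, the pair $(xT^0,V_x)$ is $\delta$-good for a fixed $\delta$, and the solution there is $z(xT^0,V_x)$.

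Fix one such large $x$. Proposition \ref{prop4.4} continues the solution of \eqref{4.2} to infinity, where it has a limit $V$. The uniqueness in \eqref{5.2} gives $M=\Phi(e^V)$. Theorem \ref{thm2.2} is proved.

\subsection{Proofs of Corollaries \ref{cor2.3} and \ref{cor2.4}}\label{ssc5.3}
Two smooth Boutroux curves over $T^0$ give two dense Zariski open subsets of $\mathcal M$. Take $M$ in both. By Lemma \ref{lem4.3},(1) there are points $T$ within distance $1$ of $RT^0$, with $R\to\infty$, that are good for both descriptions of $M$. By \eqref{5.3}, the spectral curves of $A/R$ at these points tend to both Boutroux curves. So the two curves coincide, which proves Corollary \ref{cor2.3}.

The birationality in Corollary \ref{cor2.4} follows from Theorem \ref{thm2.2},(2) and (b). Property \eqref{5.3} characterises $\Phi$ and holds for all directions near $T^0$. Deforming the cycles in $\Sigma\setminus\{p_i,q_j\}$ alters at most the term $\rho=O(R^{-1})$ of $\mathcal V$, which does not affect \eqref{5.3}. Hence $\Phi$ is locally constant on the set of regular directions. In the universal covering this open set has countably many components, which gives the last assertion.

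\subsection{Proof of Theorem \ref{thm2.5}}\label{ssc5.4}
Take $\zeta$ bounded and put $V=\mathcal V(RT_0,R\Sigma_0,\zeta)$. Since $\re\Pi(\Sigma_s)$ is constant, $\re(V-\Pi(R\Sigma_s))$ is bounded for all $s$. Divide the path $(T_s,\Sigma_s)$ into finitely many arcs, each inside one set $\mathcal K'$. On each arc $(RT_s,V)$ is admissible, and its phase is $\zeta_s+O(R^{-1})$ by Lemma \ref{lem4.1}. The initial system is $z(RT_0,V)$.

Move the division points to good points by Lemma \ref{lem4.3},(1), and apply Proposition \ref{prop4.4} to the arcs in turn, up to the required $s$. Each arc has length $O(R)$, so along it $\mathcal V$ changes by $O(R^{-1})$. A change of the representatives of the cycles between two arcs also costs $O(R^{-1})$. The solution at $RT_s$ is therefore $z(RT_s,V+O(R^{-1}))$, and Lemma \ref{lem4.2} completes the proof.

\section{Proof of Theorem \ref{thm2.1}}\label{sc6}
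In this section $T$ is again an arbitrary point of $\mathcal T$.

\subsection{The case $m=2$ or $n=2$}\label{ssc6.1}
The argument is of the extremal type familiar for quadratic differentials (cf.~\cite{St,EO}). As $\mu\,d\xi+\xi\,d\mu$ is exact, we may assume $n=2$. After a translation of $\mu$ and a scaling that preserves $\eta$, we may take $u=(1,-1)$. The curves are then
$$
\mu^2=1+\psi,\qquad \psi=\sum_j\frac{\psi_j}{\xi-a_j},\qquad \sum_j\psi_j=0.
$$
With $dS$ the area element of $\C$, define the convex function
$$
J(\psi)=\int_\C\bigl(|1+\psi|-1-\re\psi\bigr)dS-2\pi\sum_j\re\psi_j\,\re a_j .
$$
Let $\psi\ne0$ and $t\to+\infty$. If $\sum\psi_ja_j\ne0$, then $J(t\psi)/t\to+\infty$, because $|\psi|-\re\psi$ is not integrable. Otherwise $\int\psi\,dS=-\pi\sum\psi_j\bar a_j$, and $J(t\psi)/t\to\int|\psi|\,dS>0$. So $J$ attains its minimum. At a minimum,
\begin{equation}\label{6.1}
\re\int_\C\Bigl(\frac{\bar\mu}{\mu}-1\Bigr)\chi\,dS=2\pi\sum_j\re\chi_j\,\re a_j
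\end{equation}
for every variation $\chi$ of $\psi$. If $\psi=0$, then all $\re a_j$ are equal. We exclude this null set.

Let $p=\prod(\xi-a_j)$, and let $z_1,\dots,z_k$ be the distinct roots of the polynomial $p^2(1+\psi)$ of degree $2m$. They include the $a_j$. This polynomial is not a square, since $\psi\neq0$. So the normalisation $\tilde\Sigma$ of $\mu^2=1+\psi$ is connected. On it write $\re\eta=dh+\re\varphi$, where $\varphi$ is holomorphic and $h$ is odd under the exchange of sheets. Near infinity $h=\pm\re\xi+O(1)$.

The forms $\omega=\chi\,d\xi/\mu$ include all holomorphic differentials on $\tilde\Sigma$. For each unramified $z_l$ they also include the odd differentials with simple poles over $z_l$. For these forms, apply Stokes' theorem on $|\xi|<t$ to
$$
\bar\eta\wedge\omega=2\,dh\wedge\omega+\bar\varphi\wedge\omega\qquad\text{and}\qquad d\bar\xi\wedge\chi\,d\xi=2\,d(\re\xi)\wedge\chi\,d\xi .
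$$
The terms on $|\xi|=t$ cancel as $t\to\infty$, and \eqref{6.1} becomes
$$
\re\frac1{4\ii}\int_{\tilde\Sigma}\bar\varphi\wedge\omega=\pi\sum_Ph(P)\,\re\operatorname{Res}_P\omega .
$$
Taking $\omega=\varphi$ gives $\varphi=0$. The forms with poles then give $h=0$ over the unramified $z_l$. Over the other $z_l$ we have $h=0$ because $h$ is odd. Hence
\begin{equation}\label{6.2}
\re\pi_l=0\quad\text{for all } l,\qquad \pi_l=\int_{z_1}^{z_l}\eta .
\end{equation}
If $k=2m$, we have found a smooth Boutroux curve.

Suppose that $k<2m$. We have $1+\psi=\prod(\xi-z_l)^{n_l}$ with $n_l\ge-1$ and $\sum n_l=\sum n_lz_l=0$. There are finitely many patterns $(n_l)$. For each of them the points $(z_l)$ form a complex manifold of dimension $k-1$.

We claim that a tangent vector $\delta z$ with all $\delta\pi_l=0$ is a translation. Analytic continuation changes $\int_{z_1}^\xi\eta$ only by a sign and by integer combinations of the $\pi_l$. So $\mu^{-1}\,\delta\int_{z_1}^\xi\eta$ is single-valued in $\xi$. It tends to $-\delta z_l$ at $z_l$, and it is bounded at infinity. It is therefore constant, which proves the claim.

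Thus $(\pi_l)$ has rank $k-2$, and \eqref{6.2} confines $(z_l)$ locally to a manifold of real dimension $2(k-1)-(k-2)=k<2m$. The corresponding $a\in\C^m$ form a null set. This proves (1).

\subsection{Arbitrary $m$ and $n$}\label{ssc6.2}
Equation \eqref{2.2} can be written as
\begin{equation}\label{6.3}
\sum_{i,j}\frac{\gamma_{ij}}{(\xi-a_j)(\mu-u_i)}=1,
\end{equation}
where $\gamma$ is any matrix with zero row and column sums. The real matrix $k=(k_{ij})$ also has zero sums, and it tends to $0$ as $T\to T^0$. Define a small $\varepsilon>0$ and a matrix $k'$ by
$$
\varepsilon\ln(1/\varepsilon)=\max|k_{ij}|,\qquad k=\varepsilon\ln(1/\varepsilon)\,k'.
$$
Take $\gamma=\varepsilon\gamma'$ with $\max|\gamma'_{ij}-k'_{ij}|\le\lambda/2$. Then $|\gamma_{ij}|\asymp\varepsilon$ for all $i,j$.

For $\gamma=0$ the curve is a grid of lines with nodes at $(a_j,u_i)$. The critical value of $f$ near such a node is a nonzero constant times $\gamma_{ij}+O(\varepsilon^2)$. So our curves are smooth. A basis of their homology consists of two cycles for each $i,j\ge2$. One is the vanishing cycle at $(a_j,u_i)$. The other follows the lines $\mu=u_i$, $\xi=a_j$, $\mu=u_1$ and $\xi=a_1$.

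Near the line $\mu=u_i$, for bounded $\xi$ with all $|\xi-a_j|\gtrsim\sqrt\varepsilon$, equation \eqref{6.3} gives
$$
\mu=u_i+\sum_j\frac{\gamma_{ij}}{\xi-a_j}+O\Bigl(\sum_j\frac{\varepsilon^2}{|\xi-a_j|^2}\Bigr).
$$
The symmetric formula for $\xi$ holds near the line $\xi=a_j$. Cut the second cycle at distance $\sqrt\varepsilon$ from its four nodes, and integrate by parts on the pieces near $\xi=a_j$ and $\xi=a_1$. The two periods of $\eta$ are found to be
$$
2\pi\ii\gamma_{ij}+O(\varepsilon^2)
$$
and
$$
(a_j-a_1)(u_i-u_1)+(\gamma_{ij}-\gamma_{i1}-\gamma_{1j}+\gamma_{11})\ln\varepsilon+O(\varepsilon).
$$
The real part of $(a_j-a_1)(u_i-u_1)$ is $k_{ij}-k_{i1}-k_{1j}+k_{11}$. A matrix with zero row and column sums is determined by these alternating sums. Hence the Boutroux equations are equivalent to
$$
\im\gamma'=O(\varepsilon),\qquad \re\gamma'=k'+O\bigl(1/\ln(1/\varepsilon)\bigr),
$$
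with error terms continuous in $\gamma'$. For small $\varepsilon$, Brouwer's theorem provides a solution with $\max|\gamma'_{ij}-k'_{ij}|\le\lambda/2$. This proves (2).

\end{document}
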